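\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\bF}{\mathbf F}
\newcommand{\Flats}{\mathscr L_M^{\geq 2}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\DHR}{DHR}

\theoremstyle{definition}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{eg}[subsubsection]{Example}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{ques}[subsubsection]{Question}
\newtheorem*{introdefn}{Definition}
\newtheorem*{introA}{Corollary \ref{cor:truncation}}
\newtheorem*{introB}{Theorem \ref{thm:main}}
\newtheorem*{introC}{Corollary \ref{cor:random}}
\newtheorem*{introD}{Theorem \ref{thm:optimal}}
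\newtheorem*{introE}{Corollary \ref{cor:perturb}}
\numberwithin{equation}{section}

\title{Sharp Hodge--Riemann inequalities for Chow rings of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a quantitative form of the Hodge--Riemann relations for the Chow ring of a matroid, in every degree and for every ample class. It bounds the Hodge--Riemann form below by an explicit sum of squares, indexed by monomials in the simplicial generators of Backman, Eur, and Simpson. We (i) compare the Hodge norm of a class with the norms of its restrictions to principal truncations, (ii) deduce lower and upper bounds for the Hodge--Riemann form, (iii) show that the constant in the lower bound is optimal for every matroid and find the cases of equality, and (iv) show that the K\"ahler package survives perturbations of the Lefschetz operator whose size depends only on the rank and the degree.
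\end{abstract}

\maketitle

\section{Introduction}

Feichtner and Yuzvinsky \cite{FY04} attached to every matroid a ring modeled on the cohomology of a wonderful compactification. We recall it together with the generators found by Backman, Eur, and Simpson \cite{BES24}.

\begin{introdefn}
Let $M$ be a loopless matroid of rank $d+1$ on $E$. Its \textbf{Chow ring} $A^\bullet(M)$ is generated over $\RR$ by one variable $z_F$ for each nonempty flat $F$. The relations are $z_Fz_G=0$ for incomparable $F$ and $G$, and $\sum_{F\ni e}z_F=0$ for $e\in E$. The \textbf{simplicial generator} of a nonempty flat $F$ is $h_F:=-\sum_{G\supseteq F}z_G$.
\end{introdefn}

This ring has a degree map $\int_M$ and a cone of ample classes (see \S\ref{sub:chow}). For $\ell$ ample and $0\le k\le d/2$, let $P^k_\ell:=\{a\in A^k(M)\mid a\ell^{d-2k+1}=0\}$ be the primitive space. The Hodge--Riemann relation in degree $k$ states that
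\begin{equation}\label{eq:HR}
(-1)^k\int_M a^2\ell^{d-2k}>0\qquad\text{for all nonzero } a\in P^k_\ell .
\end{equation}
Adiprasito, Huh, and Katz proved it for all $k$ \cite{AHK18}, and \cite[Theorem 6.2.1]{BES24} obtains it for $k\le1$ from the simplicial generators. Later work has given new proofs and has extended \eqref{eq:HR} to other fans, modules, and operators; see for instance \cite{BHMPW22, ADH23, AHL25, LP26, LZ26}. These theorems determine the sign of the Hodge--Riemann form. Here we estimate its size. More precisely, we
\begin{enumerate}[label=(\roman*)]
\item bound the Hodge norms of the restrictions of a class to the principal truncations of $M$;
\item replace the right side of \eqref{eq:HR} by an explicit positive definite sum of squares;
\item prove that the resulting constant is optimal for each matroid and each degree; and
\item extend the K\"ahler package to an explicit open set of classes around $\ell^{d-2k}$.
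\end{enumerate}

Two features of a compact K\"ahler manifold $(X,\omega)$ of dimension $d$ suggest the shape of the estimate.
\begin{enumerate}[label=(\Alph*)]
\item\label{obs:A} On primitive classes, the Hodge--Riemann form is a multiple of the squared $L^2$-norm of the harmonic representative.
\item\label{obs:B} A real $(k,k)$-form is a Hermitian operator on $\bigwedge^kT_xX$ at each point $x$. If $\omega=\sum_j\omega_j$ with all $\omega_j$ semipositive, then the forms $\omega_{j_1}\wedge\cdots\wedge\omega_{j_{d-k}}/(d-k)!$ give positive semidefinite operators whose sum is the identity. A Bessel inequality therefore bounds the integrals of a form against them by its $L^2$-norm.
\end{enumerate}
A matroid has no harmonic forms. We show that the inequality predicted by \ref{obs:A} and \ref{obs:B} holds nonetheless, with the simplicial generators in the role of the $\omega_j$. Our proof takes the theorem of \cite{AHK18} as an input, and it applies to any algebra with the K\"ahler package.

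\subsection{Main results}
Let $\Flats$ be the set of flats of rank at least $2$. We fix an ample class $\ell$ and numbers $t_F\ge0$, for $F\in\Flats$, such that
\begin{equation}\label{eq:t}
\ell-\sum_F t_Fh_F\quad\text{is nef.}
\end{equation}
For every ample $\ell$, one can take all the $t_F$ positive.

\subsubsection*{\textnormal{(i)} Restriction to principal truncations}
The class $\ell$ defines a Hodge norm $\|\cdot\|_M$ on $A^\bullet(M)$ (see \S\ref{sub:norm}). It likewise defines one on the Chow ring of each principal truncation $T_F(M)$, to which classes on $M$ restrict.

\begin{introA}
For $0\le k\le d$ and $a\in A^k(M)$, we have
\[
\sum_F t_F\,\|a\|^2_{T_F(M)}\le (d-k)\,\|a\|_M^2 .
\]
\end{introA}

The proof factors multiplication by $\ell$ through the truncations. Factorizations of this kind are standard in proofs of hard Lefschetz theorems \cite{McM93, EW14, AHK18}. Our new step is an induction that produces a quadratic inequality for the norm of the restriction map. It is modeled on the eigenvalue arguments in degree one of Oppenheim \cite{Opp18} and of Shenfeld and van Handel \cite{SvH19}.

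\subsubsection*{\textnormal{(ii)} Bounds for the Hodge--Riemann form}
Let $\DHR_m(M)$ be the set of tuples $\bF=(F_1,\ldots,F_m)$ of flats that satisfy the \textbf{dragon Hall--Rado condition}
\[
\rk_M\Big(\bigcup_{i\in S}F_i\Big)\ge |S|+1\qquad\text{for all }\emptyset\ne S\subseteq\{1,\ldots,m\}.
\]
Write $h_\bF=h_{F_1}\cdots h_{F_m}$ and $t_\bF=t_{F_1}\cdots t_{F_m}$. Truncating $M$ successively along $\bF\in\DHR_m(M)$ gives a loopless matroid $M_\bF$ of rank $d+1-m$.

\begin{introB}
For $0\le k\le d/2$ and $a\in P^k_\ell$, we have
\[
\binom{d-k}{k}(-1)^k\int_M a^2\ell^{d-2k}\ \ge\ \sum_{\bF\in\DHR_{d-k}(M)} t_\bF\,\frac{\big(\int_{M_\bF}a\big)^2}{\int_{M_\bF}\ell^k}.
\]
If $a=\sum_{\bF\in\DHR_k(M)}c(\bF)\,t_\bF h_\bF$, then the left side is at most $\sum_\bF c(\bF)^2\,t_\bF\int_{M_\bF}\ell^{d-k}$.
\end{introB}

When all $t_F$ are positive, the right side is positive definite on $A^k(M)$, so the theorem sharpens \eqref{eq:HR} in every degree. It also has a mixed version (Remark \ref{rem:mixed}). For $\ell=\sum_Ft_Fh_F$, it can be stated without the Chow ring.

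\begin{introC}
Let all $t_F$ be positive, and choose $(F_1,\ldots,F_d)\in\DHR_d(M)$ with probability proportional to $t_\bF$. Let $1\le k\le d/2$, let $c$ be a real function of $k$ flats, and set $X=c(F_1,\ldots,F_k)$ and $X'=c(F_{k+1},\ldots,F_{2k})$. If $\EE[X\mid F_{k+1},\ldots,F_{2k-1}]=0$, then
\[
\EE\big[\EE[X\mid F_{k+1},\ldots,F_d]^2\big]\ \le\ (-1)^k\binom{d-k}{k}\EE[XX']\ \le\ \EE[X^2].
\]
\end{introC}

The case $k=1$ should be regarded as known. There the left inequality is the Poincar\'e inequality of Anari, Liu, Oveis Gharan, and Vinzant \cite{ALOV24}, applied to a linear test function and to the Lorentzian polynomial of \cite[Theorem 5.3.1]{BES24}. Its counterpart for sums of segments is van Handel's local logarithmic Brunn--Minkowski inequality for zonoids \cite{vH23}. We know of no earlier bound of this kind for $k\ge2$.

\subsubsection*{\textnormal{(iii)} Optimality}
The constant in Theorem \ref{thm:main} does not depend on the ground set, and no choice of matroid improves it.

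\begin{introD}
For every loopless matroid $M$ of rank $d+1$ and every $0\le k\le d/2$, the lower bound of Theorem \ref{thm:main} becomes false if $\binom{d-k}{k}$ is replaced by a smaller number.
\end{introD}

We also determine all cases of equality (Theorem \ref{thm:equality}). In \S\ref{sub:nef} we show that the bound fails, with any constant, if the simplicial generators are replaced by the classical generators or by arbitrary matroid quotients. We state there one further strengthening that we have not been able to decide.

\subsubsection*{\textnormal{(iv)} Perturbations of the Lefschetz operator}
The K\"ahler package is known for products of ample classes \cite{AHK18}, and in various settings for characteristic classes of positive bundles \cite{RT23, LZ26}. Our estimate gives it for combinations of monomials whose coefficients are subject only to a bound.

\begin{introE}
Let $\ell=\sum_Ft_Fh_F$ be ample, let $0\le k\le d/2$, and let
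\[
\Omega=\sum_{\bF\in\DHR_{d-2k}(M)}c(\bF)\,t_\bF h_\bF\qquad\text{with}\qquad |c(\bF)-1|<\binom{d-k}{k}^{-1}\ \text{ for all }\bF.
\]
Then multiplication by $\Omega$ is an isomorphism $A^k(M)\to A^{d-k}(M)$, and $(-1)^k\int_Ma^2\Omega>0$ for every nonzero $a\in A^k(M)$ with $a\ell\Omega=0$.
\end{introE}

For $k=1$ and even $d\ge4$, the radius $1/(d-1)$ is optimal for every matroid (Example \ref{eg:radius}).

\subsection*{Organization}
Section \ref{sec:prelim} collects the results that we use and defines the Hodge norm. Section \ref{sec:restriction} proves the restriction inequality, and Section \ref{sec:bounds} derives from it the bounds for the Hodge--Riemann form. Section \ref{sec:optimal} concerns optimality, and Section \ref{sec:perturb} concerns perturbations.

\section{Preliminaries}\label{sec:prelim}

We recall the simplicial presentation in \S\ref{sub:chow} and the descent lemma in \S\ref{sub:lefschetz}. In \S\ref{sub:norm} we fix our normalization of the Hodge norm, on which all the constants depend. Our reference for matroids is \cite{Oxl11}.

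\subsection{Simplicial generators and matroid quotients}\label{sub:chow}
Let $M$ be a loopless matroid of rank $d+1$ on $E$, and write $x_F=z_F$ for a nonempty proper flat $F$. The degree map $\int_M\colon A^d(M)\to\RR$ sends $x_{F_1}\cdots x_{F_d}$ to $1$ for each maximal chain of such flats.

A class is \textbf{nef} if it equals $\sum_Fc_Fx_F$ for a submodular function $c\colon2^E\to\RR$ with $c_\emptyset=c_E=0$. It is \textbf{ample} if $c$ can be chosen strictly submodular on incomparable pairs. These classes are called combinatorially nef and combinatorially ample in \cite{BES24}. The ample classes form an open convex cone $\mathscr K_M\subseteq A^1(M)$, whose closure contains the nef classes. The classes $h_F$ with $F\in\Flats$ are nef and form a basis of $A^1(M)$, and $\sum_Ft_Fh_F$ is ample when all $t_F$ are positive \cite[\S3.2, \S6.2]{BES24}.

A loopless matroid $M'$ on $E$ is a \textbf{quotient} of $M$ if its flats are flats of $M$. Setting $z_F=0$ for the remaining flats defines a surjection $A^\bullet(M)\to A^\bullet(M')$, called restriction. It preserves ampleness, and it sends $h_F$ to the simplicial generator of the closure of $F$ in $M'$. We omit it from the notation. For $F\in\Flats$, the \textbf{principal truncation} $T_F(M)$ is the quotient with bases $B\setminus e$, where $B$ is a basis of $M$ and $e\in B\cap F$.

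\begin{thm}\label{thm:BES}\cite[Theorems 3.2.3 and 5.2.4]{BES24}
\begin{enumerate}
\item For $F\in\Flats$ and $a\in A^{d-1}(M)$, we have $\int_Mah_F=\int_{T_F(M)}a$.
\item For a $d$-tuple $\bF$ of nonempty flats, $\int_Mh_\bF$ equals $1$ if $\bF\in\DHR_d(M)$ and $0$ otherwise.
\end{enumerate}
\end{thm}

Let $\bF$ be an $m$-tuple of flats with $m\le d$. Apply (1) repeatedly, recalling that the simplicial generator of an atom is zero. We find that $a\mapsto\int_Mah_\bF$ is either zero or the degree map of a loopless quotient $M_\bF$ of rank $d+1-m$. Evaluating at $a=h_E^{d-m}$ and using (2), we see that the second case occurs exactly when $\bF\in\DHR_m(M)$. By Poincar\'e duality (Theorem \ref{thm:AHK}), we have $h_\bF=0$ in the first case, and in the second case
\begin{equation}\label{eq:quotient}
A^\bullet(M)/\ann(h_\bF)\simeq A^\bullet(M_\bF),\qquad \int_Mah_\bF=\int_{M_\bF}a .
\end{equation}

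\subsection{Lefschetz algebras and descent}\label{sub:lefschetz}

\begin{defn}
A \textbf{Lefschetz algebra} of dimension $d$ is a finite-dimensional commutative graded algebra $A=\bigoplus_{k=0}^dA^k$ with $A^0=\RR$, together with a linear map $\int\colon A^d\to\RR$ and a nonempty open convex cone $\mathscr K\subseteq A^1$. We require the following for all $\ell\in\mathscr K$ and $0\le k\le d/2$.
\begin{itemize}
\item[(PD)] The pairing $(a,b)\mapsto\int ab$ between $A^k$ and $A^{d-k}$ is perfect.
\item[(HL)] Multiplication by $\ell^{d-2k}$ is an isomorphism $A^k\to A^{d-k}$.
\item[(HR)] The form $(-1)^k\int a^2\ell^{d-2k}$ is positive definite on $P^k:=\{a\in A^k\mid a\ell^{d-2k+1}=0\}$.
\end{itemize}
Elements of $\mathscr K$ are called ample, and elements of its closure are called nef. We count the zero algebra as a Lefschetz algebra of every dimension.
\end{defn}

\begin{thm}\label{thm:AHK}\cite[Theorems 1.4 and 6.19]{AHK18}
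The ring $A^\bullet(M)$, with $\int_M$ and $\mathscr K_M$, is a Lefschetz algebra of dimension $d$.
\end{thm}

The next result is the descent lemma of Cattani, Kaplan, and Schmid \cite{CKS87}, in the form given by Cattani.

\begin{thm}\label{thm:descent}\cite[Theorem 3.2]{Cat08}
Let $A$ be a Lefschetz algebra of dimension $d$, and let $\eta\in A^1$ be nef. Then $A/\ann(\eta)$, with the degree map $a\mapsto\int a\eta$ and the image of $\mathscr K$, is a Lefschetz algebra of dimension $d-1$.
\end{thm}

Nef classes remain nef in the quotient, so the theorem can be iterated. For $A=A^\bullet(M)$ and $\eta=h_F$, it is Theorem \ref{thm:AHK} for $T_F(M)$, by \eqref{eq:quotient}.

\subsection{The Hodge norm}\label{sub:norm}
Let $A$ be a Lefschetz algebra of dimension $d$, and fix an ample class $\ell$. Write $\ell^{[s]}=\ell^s/s!$ for $s\ge0$, and $\ell^{[s]}=0$ for $s<0$. By (HL), the algebra $A$ is the direct sum of the \textbf{Lefschetz summands} $\ell^{[s]}P^i$, where $0\le s\le d-2i$.

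For $p\in P^i$ and $m=d-2i$, define
\[
\star\big(\ell^{[s]}p\big):=(-1)^i\,\ell^{[m-s]}p .
\]
This extends to a linear involution $\star$ of $A$ that exchanges $A^k$ and $A^{d-k}$. The \textbf{Hodge inner product} on $A^k$ is $\langle a,b\rangle:=\int a\cdot{\star b}$. Distinct Lefschetz summands are orthogonal for it, and
\begin{equation}\label{eq:norm}
\big\|\ell^{[s]}p\big\|^2=\binom ms(-1)^i\int p^2\ell^{[m]} .
\end{equation}
Thus it is symmetric and positive definite by (HR), and $\star$ is an isometry. We write $\dagger$ for adjoints with respect to Hodge inner products.

Let $L$ be multiplication by $\ell$. Its adjoint is $\Lambda:={\star}L{\star}$, and $\Lambda(\ell^{[s]}p)=(m-s+1)\ell^{[s-1]}p$. Since $(s+1)(m-s)-s(m-s+1)=m-2s$, we have
\begin{equation}\label{eq:sl2}
\Lambda L-L\Lambda=d-2k\qquad\text{on }A^k .
\end{equation}

\section{The restriction inequality}\label{sec:restriction}

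In \S\ref{sub:one} we compute the adjoints of the restriction and Gysin maps of a single nef class. In \S\ref{sub:sum} we sum over a decomposition of $\ell$ and prove the inequality on which the rest of the paper depends. Throughout, $A$ is a nonzero Lefschetz algebra of dimension $d$, and every Hodge norm is formed with the fixed ample class $\ell$ or its image.

\subsection{Restriction and Gysin maps}\label{sub:one}
Let $\eta$ be nef, and let $B=A/\ann(\eta)$. The \textbf{restriction map} $\rho\colon A^k\to B^k$ is the quotient map. The \textbf{Gysin map} $\gamma\colon B^{k-1}\to A^k$ is defined by $\gamma(\rho a)=\eta a$. Both commute with $L$, and $\int_Aa\cdot\gamma b=\int_B\rho a\cdot b$.

\begin{lem}\label{lem:adjoint}
We have $\gamma^\dagger={\star}\rho{\star}$. Writing $\eta$ also for multiplication by $\eta$, we have
\[
\rho^\dagger\rho-\gamma\gamma^\dagger=\Lambda\eta-\eta\Lambda .
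\]
\end{lem}

\begin{proof}
The first statement holds because $\langle\gamma b,a\rangle=\int_Bb\cdot\rho({\star a})=\langle b,{\star}\rho{\star}a\rangle$. We next show that
\begin{equation}\label{eq:commutator}
{\star}\rho{\star}=\rho\Lambda-\Lambda\rho .
\end{equation}
Let $p\in P^i(A)$ and $m=d-2i$. The class $\rho p$ is killed by $\ell^{m+1}$. In $B$, multiplication by $\ell^{m+1}$ is injective on the sum of the summands $\ell^rP^{i-r}(B)$ with $r\ge2$, and it kills those with $r\le1$. Hence
\[
\rho p=u+\ell v\qquad\text{with }u\in P^i(B)\text{ and }v\in P^{i-1}(B),
\]
where $u=0$ if $m=0$, and $v=0$ if $i=0$. In $B$, the role of the number $m$ in \S\ref{sub:norm} is played by $m-1$ for $u$ and by $m+1$ for $v$. For $0\le s\le m$ we have $\rho(\ell^{[s]}p)=\ell^{[s]}u+(s+1)\ell^{[s+1]}v$, and therefore
\begin{align*}
\rho\Lambda(\ell^{[s]}p)&=(m-s+1)\,\ell^{[s-1]}u+s(m-s+1)\,\ell^{[s]}v,\\
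\Lambda\rho(\ell^{[s]}p)&=(m-s)\,\ell^{[s-1]}u+(s+1)(m-s+1)\,\ell^{[s]}v,\\
{\star}\rho{\star}(\ell^{[s]}p)&=(-1)^i\,{\star}\big(\ell^{[m-s]}u+(m-s+1)\,\ell^{[m-s+1]}v\big)=\ell^{[s-1]}u-(m-s+1)\,\ell^{[s]}v .
\end{align*}
This proves \eqref{eq:commutator}.

Conjugating \eqref{eq:commutator} by $\star$ gives $\rho=\gamma^\dagger L-L\gamma^\dagger$, so $\rho^\dagger=\Lambda\gamma-\gamma\Lambda$. Using \eqref{eq:commutator} once more, we obtain
\[
\rho^\dagger\rho=\Lambda\gamma\rho-\gamma\Lambda\rho=\Lambda\gamma\rho-\gamma(\rho\Lambda-\gamma^\dagger)=\Lambda\eta-\eta\Lambda+\gamma\gamma^\dagger .\qedhere
\]
\end{proof}

\subsection{Summing over a nef decomposition}\label{sub:sum}
From now on we fix a finite sum
\[
\ell=\sum_{j\in J}\ell_j\qquad\text{with every $\ell_j$ nef.}
\]
For $I=(j_1,\ldots,j_m)\in J^m$, set $\ell_I=\ell_{j_1}\cdots\ell_{j_m}$ and $A_I=A/\ann(\ell_I)$. By Theorem \ref{thm:descent}, $A_I$ is a Lefschetz algebra of dimension $d-m$ with degree map $a\mapsto\int a\ell_I$. In particular, $\int\ell_I\ell^{d-m}>0$ whenever $\ell_I\ne0$.

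Let $\rho_j$ and $\gamma_j$ be the restriction and Gysin maps of $\ell_j$. We assemble them into maps
\[
R\colon A^k\to\bigoplus_jA_j^k,\quad a\mapsto(\rho_ja)_j,\qquad\text{and}\qquad\Gamma\colon\bigoplus_jA_j^{k-1}\to A^k,\quad(b_j)_j\mapsto\sum_j\gamma_jb_j,
\]
where the direct sums are orthogonal. Summing Lemma \ref{lem:adjoint} over $j$ and using \eqref{eq:sl2}, we find
\begin{equation}\label{eq:identity}
R^\dagger R=\Gamma\Gamma^\dagger+(d-2k)\qquad\text{on }A^k .
\end{equation}

\begin{thm}\label{thm:restriction}
For $0\le k\le d$, the maps above satisfy $\|R\|^2\le d-k$ and $\|\Gamma\|^2\le k$.
\end{thm}

\begin{proof}
By \eqref{eq:identity}, the two bounds are equivalent. If $k=0$ then $\Gamma=0$, and if $k=d$ then $R=0$. This settles $d\le1$. We proceed by induction on $d$, and we assume that $0<k<d$.

The decomposition of $\ell$ descends to each $A_j$. Taking the direct sum over $j$ of the maps $R$ and $\Gamma$ of the algebras $A_j$, we get maps
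\[
R'\colon\bigoplus_jA_j^{k-1}\to\bigoplus_{j,i}A_{(j,i)}^{k-1}\qquad\text{and}\qquad\Gamma'\colon\bigoplus_{i,j}A_{(i,j)}^{k-1}\to\bigoplus_iA_i^k .
\]
The induction hypothesis gives $\|R'\|^2\le(d-1)-(k-1)=d-k$ and $\|\Gamma'\|^2\le k$. The algebras $A_{(j,i)}$ and $A_{(i,j)}$ are equal and have the same degree map, so exchanging the two indices defines an isometry $\sigma$ from the target of $R'$ to the source of $\Gamma'$. We have
\begin{equation}\label{eq:swap}
R\,\Gamma=\Gamma'\sigma R',
\end{equation}
because both sides send $(b_j)_j$ to the tuple whose $i$-th entry is the class of $\sum_j\ell_jb_j$ in $A_i^k$. It follows that $\|R\,\Gamma\|^2\le k(d-k)$.

Let $\nu=\|\Gamma\|^2$, which we may assume is positive. Choose a unit vector $a\in A^k$ with $\Gamma\Gamma^\dagger a=\nu a$, and put $b=\Gamma^\dagger a$. Then $\|b\|^2=\nu$ and $R\,\Gamma b=\nu Ra$. By \eqref{eq:identity}, we also have $\|Ra\|^2=\nu+d-2k$. Hence
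\[
\nu^2(\nu+d-2k)=\|R\,\Gamma b\|^2\le k(d-k)\,\nu .
\]
Dividing by $\nu$ and factoring gives $(\nu-k)(\nu+d-k)\le0$. Therefore $\nu\le k$.
\end{proof}

We can now iterate. Write $(x)_m=x(x-1)\cdots(x-m+1)$.

\begin{cor}\label{cor:iterate}
For $0\le m\le d-k$, the maps
\[
R_m\colon A^k\to\bigoplus_{I\in J^m}A_I^k,\quad a\mapsto(a)_I,\qquad\text{and}\qquad\Gamma_m\colon\bigoplus_{I\in J^m}A_I^k\to A^{k+m},\quad(b_I)_I\mapsto\sum_I\ell_Ib_I,
\]
satisfy $\|R_m\|^2\le(d-k)_m$ and $\|\Gamma_m\|^2\le(k+m)_m$.
\end{cor}

\begin{proof}
The map $R_m$ is a composite of $m$ direct sums of maps $R$, all in degree $k$, for algebras of dimensions $d,\ldots,d-m+1$. The map $\Gamma_m$ is a composite of $m$ direct sums of maps $\Gamma$, with targets in degrees $k+1,\ldots,k+m$. Apply Theorem \ref{thm:restriction} to each factor.
\end{proof}

\begin{cor}\label{cor:truncation}
Let $\ell\in A^1(M)$ be ample, and let $t_F\ge0$ satisfy \eqref{eq:t}. For $0\le k\le d$ and $a\in A^k(M)$, we have
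\[
\sum_F t_F\,\|a\|^2_{T_F(M)}\le (d-k)\,\|a\|_M^2 .
\]
\end{cor}

\begin{proof}
Decompose $\ell$ into the classes $t_Fh_F$ and the nef remainder. By \eqref{eq:quotient}, when $t_F>0$ the algebra attached to $t_Fh_F$ is $A^\bullet(T_F(M))$ with its degree map multiplied by $t_F$. Apply Theorem \ref{thm:restriction}, and discard the term of the remainder.
\end{proof}

\section{Bounds for the Hodge--Riemann form}\label{sec:bounds}

The Hodge norm of a Lefschetz algebra is explicit in its lowest and highest degrees. We use Corollary \ref{cor:iterate} to move a class into those degrees, and we then specialize to matroids.

\subsection{Two-sided bounds for the Hodge norm}
For $a\in A^k$, define
\[
N(a):=\sum_{\substack{I\in J^{d-k}\\ \ell_I\ne0}}\frac{\big(\int a\ell_I\big)^2}{\int\ell^k\ell_I}.
\]

\begin{thm}\label{thm:sandwich}
For $0\le k\le d$ and $a\in A^k$, we have
\[
N(a)\le\frac{(d-k)!}{k!}\,\|a\|^2 .
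\]
If $a=\sum_{I\in J^k}c(I)\ell_I$ for real numbers $c(I)$, then
\[
\frac{(d-k)!}{k!}\,\|a\|^2\le\sum_{I\in J^k}c(I)^2\int\ell_I\ell^{d-k}.
\]
\end{thm}

\begin{proof}
Let $I\in J^{d-k}$ with $\ell_I\ne0$. The algebra $A_I$ has dimension $k$, so the image of $a$ in it is a multiple of $\ell^{[k]}$. By \eqref{eq:norm}, the squared norm of this image is $k!\,(\int a\ell_I)^2/\int\ell^k\ell_I$. Thus
\[
k!\,N(a)=\|R_{d-k}\,a\|^2\le(d-k)!\,\|a\|^2 .
\]
For $I\in J^k$, the element $1\in A_I^0$ has squared norm $\int\ell_I\ell^{[d-k]}$. We may regard $c$ as an element of $\bigoplus_IA_I^0$, and then $a=\Gamma_kc$. The second inequality is the bound $\|\Gamma_kc\|^2\le k!\,\|c\|^2$.
\end{proof}

For $a\in P^k$, formula \eqref{eq:norm} identifies the quantity being estimated:
\begin{equation}\label{eq:primitive}
\frac{(d-k)!}{k!}\,\|a\|^2=\binom{d-k}{k}(-1)^k\int a^2\ell^{d-2k}.
\end{equation}

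The two bounds have a probabilistic meaning. Choose $I=(j_1,\ldots,j_d)$ with probability $\int\ell_I/\int\ell^d$. If $a=\sum_{I\in J^k}c(I)\ell_I$ and $X=c(j_1,\ldots,j_k)$, then Theorem \ref{thm:sandwich} reads
\begin{equation}\label{eq:prob}
\EE\big[\EE[X\mid j_{k+1},\ldots,j_d]^2\big]\ \le\ \frac{(d-k)!}{k!}\cdot\frac{\|a\|^2}{\int\ell^d}\ \le\ \EE[X^2].
\end{equation}

\subsection{The bounds for matroids}

\begin{thm}\label{thm:main}
Let $M$ be a loopless matroid of rank $d+1$, let $\ell\in A^1(M)$ be ample, and let $t_F\ge0$ satisfy \eqref{eq:t}. For $0\le k\le d/2$ and $a\in P^k_\ell$, we have
\[
\binom{d-k}{k}(-1)^k\int_M a^2\ell^{d-2k}\ \ge\ \sum_{\bF\in\DHR_{d-k}(M)} t_\bF\,\frac{\big(\int_{M_\bF}a\big)^2}{\int_{M_\bF}\ell^k}.
\]
If $a=\sum_{\bF\in\DHR_k(M)}c(\bF)\,t_\bF h_\bF$, then the left side is at most $\sum_\bF c(\bF)^2\,t_\bF\int_{M_\bF}\ell^{d-k}$.
\end{thm}

\begin{proof}
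Apply Theorem \ref{thm:sandwich} and \eqref{eq:primitive} to the decomposition of $\ell$ into the classes $t_Fh_F$ and the nef remainder. In the lower bound, discard the tuples that involve the remainder. In the upper bound, set $c=0$ on those tuples. The remaining terms are computed by \eqref{eq:quotient}.
\end{proof}

Since $\mathscr K_M$ is open, we may take all $t_F$ positive. The lower bound then vanishes only if $\int_Mah_\bF=0$ for every $(d-k)$-tuple $\bF$. These monomials span $A^{d-k}(M)$, so this forces $a=0$.

\begin{cor}\label{cor:random}
Let all $t_F$ be positive, and choose $(F_1,\ldots,F_d)\in\DHR_d(M)$ with probability proportional to $t_\bF$. Let $1\le k\le d/2$, let $c$ be a real function of $k$ flats, and set $X=c(F_1,\ldots,F_k)$ and $X'=c(F_{k+1},\ldots,F_{2k})$. If $\EE[X\mid F_{k+1},\ldots,F_{2k-1}]=0$, then
\[
\EE\big[\EE[X\mid F_{k+1},\ldots,F_d]^2\big]\ \le\ (-1)^k\binom{d-k}{k}\EE[XX']\ \le\ \EE[X^2].
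\]
\end{cor}

\begin{proof}
Let $\ell=\sum_Ft_Fh_F$ and $a=\sum_\bF c(\bF)t_\bF h_\bF$. By Theorem \ref{thm:BES}(2), our random tuple is the one in \eqref{eq:prob}, and $\EE[XX']=\int_Ma^2\ell^{d-2k}/\int_M\ell^d$. The hypothesis says that $a\ell^{d-2k+1}$ pairs to zero with every monomial of degree $k-1$ in the $h_F$. Hence $a$ is primitive, and \eqref{eq:primitive} and \eqref{eq:prob} give the result.
\end{proof}

\begin{rem}\label{rem:mixed}
Let $\Theta$ be a product of $e$ nef classes, and let $2k\le d-e$. Applying Theorem \ref{thm:sandwich} to $A^\bullet(M)/\ann(\Theta)$ gives a mixed form of Theorem \ref{thm:main}. Namely, if $a\in A^k(M)$ satisfies $a\Theta\ell^{d-e-2k+1}=0$, then
\[
\binom{d-e-k}{k}(-1)^k\int_Ma^2\,\Theta\,\ell^{d-e-2k}\ \ge\ \sum_\bF t_\bF\,\frac{\big(\int_{M_\bF}a\Theta\big)^2}{\int_{M_\bF}\ell^k\Theta},
\]
where $\bF$ runs over the tuples in $\DHR_{d-e-k}(M)$ with $\Theta h_\bF\ne0$.
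\end{rem}

\section{Optimality}\label{sec:optimal}

We show in \S\ref{sub:constant} that the constant in Theorem \ref{thm:main} cannot be lowered, and we find the cases of equality in \S\ref{sub:equality}. In \S\ref{sub:nef} we examine the hypothesis that the summands of $\ell$ are nef.

\subsection{The constant}\label{sub:constant}
Choose a basis $\{e_0,\ldots,e_d\}$ of $M$. For $1\le i\le d$, let $y_i$ be the simplicial generator of the flat spanned by $e_0$ and $e_i$. By \S\ref{sub:chow}, we have
\begin{equation}\label{eq:cube}
y_i^2=0\qquad\text{and}\qquad\int_My_1\cdots y_d=1 .
\end{equation}
Set $y=y_1+\cdots+y_d$. For $\varepsilon>0$, the class $\ell_\varepsilon:=y+\varepsilon\sum_Fh_F$ is ample.

\begin{thm}\label{thm:optimal}
For every loopless matroid $M$ of rank $d+1$ and every $0\le k\le d/2$, the lower bound of Theorem \ref{thm:main} becomes false if $\binom{d-k}{k}$ is replaced by a smaller number.
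\end{thm}

\begin{proof}
For $k=0$, the bound is an equality whenever $\ell=\sum_Ft_Fh_F$. Let $k\ge1$, and put $m=d-2k$ and $\mu=(d-k)!/k!$. We use the decomposition of $\ell=\ell_\varepsilon$ into the classes $y_i$ and $\varepsilon h_F$. Merging proportional summands does not change $N$, so $N$ is the right side of Theorem \ref{thm:main}. All limits below are taken as $\varepsilon\to0$. Consider
\[
g=(y_1-y_2)(y_3-y_4)\cdots(y_{2k-1}-y_{2k}).
\]
It is a signed sum of $2^k$ squarefree monomials $y_S=\prod_{i\in S}y_i$.

Write $g=\sum_Ic(I)\ell_I$, where $c=\pm1/k!$ on the orderings of these sets $S$ and $c=0$ elsewhere. By \eqref{eq:cube}, the upper bound of Theorem \ref{thm:sandwich} tends to $2^k\mu$. The terms of $N(g)$ indexed by the orderings of the complements of the sets $S$ in $\{1,\ldots,d\}$ also have a sum that tends to $2^k\mu$. Hence
\begin{equation}\label{eq:limits}
N(g)\to2^k\mu\qquad\text{and}\qquad\|g\|^2\to2^k .
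\end{equation}

Let $a$ be the primitive component of $g$ with respect to $\ell$. We claim that $\|g-a\|\to0$. By \eqref{eq:cube}, we have $gy^{m+1}=g\,(y_{2k+1}+\cdots+y_d)^{m+1}=0$. So $g\ell^{m+1}=g(\ell^{m+1}-y^{m+1})$ is a combination of products $\ell_I$ with bounded coefficients, and each of these products contains a factor $\varepsilon h_F$. The upper bound of Theorem \ref{thm:sandwich} now gives $\|g\ell^{m+1}\|^2=O(\varepsilon)$.

On the other hand, multiplication by $\ell^{m+1}$ kills $a$, and it maps the summands $\ell^{[r]}P^{k-r}$ with $r\ge1$ to mutually orthogonal summands. By \eqref{eq:norm}, it multiplies squared norms on the $r$-th of them by
\[
\Big(\frac{(m+r+1)!}{r!}\Big)^2\frac{r}{m+r+1}\ge1 .
\]
Thus $\|g-a\|\le\|g\ell^{m+1}\|$, which proves the claim.

The function $\sqrt N$ is a seminorm bounded by $\sqrt\mu\,\|\cdot\|$. Therefore \eqref{eq:limits} holds with $a$ in place of $g$. By \eqref{eq:primitive}, the ratio of the two sides in Theorem \ref{thm:main} tends to $1$.
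\end{proof}

\subsection{Equality}\label{sub:equality}
We return to a Lefschetz algebra $A$ with $d\ge1$ and a nef decomposition $\ell=\sum_{j\in J}\ell_j$, from which we remove the zero summands. Let
\[
\mathcal B=\Big\{I\in J^d\ \Big|\ \int\ell_I>0\Big\}.
\]
An \textbf{exchange} passes from one element of $\mathcal B$ to another by changing a single entry. The \textbf{components} of $J$ are the classes of the equivalence relation generated by the pairs of indices that replace one another in some exchange. For a component $C$, put $\ell_C=\sum_{j\in C}\ell_j$. The \textbf{type} of a tuple is the sequence of the components of its entries.

\begin{lem}\label{lem:exchange}
The number of entries in a given component is the same for all elements of $\mathcal B$. Two elements of $\mathcal B$ of the same type are connected by a sequence of exchanges.
\end{lem}

\begin{proof}
The polynomial $\int(\sum_js_j\ell_j)^d$ is Lorentzian. Indeed, when the $\ell_j$ are ample, its coefficients are positive, and its quadratic derivatives have at most one positive eigenvalue by (HR) for the algebras $A_I$ of dimension $2$. The nef case follows by taking limits. Its polarization is then Lorentzian, and so has M-convex support \cite[Theorem 2.25 and Proposition 3.1]{BH20}. In other words, the $d$-element subsets of $J\times\{0,\ldots,d\}$ whose projections to $J$, in any order, lie in $\mathcal B$ are the bases of a loopless matroid $\mathcal M$.

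Two distinct elements of a matroid lie in a common circuit exactly when one replaces the other in some basis. Any two copies of an index $j$ have this property. So the connected components of $\mathcal M$ are the sets $C\times\{0,\ldots,d\}$, and the first statement follows.

For the second statement, it suffices to connect two ordered bases of $\mathcal M$ of the same type. By basis exchange, we may assume that they are orderings of one basis $B$. Suppose that $u,v\in B$ lie in the fundamental circuit of an element $e\notin B$. Then the exchanges
\[
(u,v)\to(e,v)\to(e,u)\to(v,u)
\]
transpose $u$ and $v$ and fix the other entries. The incidence graph of fundamental circuits is connected on each component of $\mathcal M$ \cite[\S4.3]{Oxl11}. Hence these transpositions generate all permutations of $B$ that preserve the components.
\end{proof}

\begin{thm}\label{thm:equality}
For $0<k<d$ and $a\in A^k$, the following are equivalent.
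\begin{enumerate}
\item $\|Ra\|^2=(d-k)\|a\|^2$.
\item $N(a)=\frac{(d-k)!}{k!}\|a\|^2$.
\item The class $a$ is a polynomial in the classes $\ell_C$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (3). Then $a=\sum_Ic(I)\ell_I$, where $c(I)$ depends only on the number of entries of $I$ in each component. By Lemma \ref{lem:exchange}, the variable $X$ in \eqref{eq:prob} is determined by $j_{k+1},\ldots,j_d$. The two ends of \eqref{eq:prob} are then equal, which gives (2). Also (2) implies (1), because $k!\,N(a)=\|R_{d-k}a\|^2\le(d-k-1)!\,\|Ra\|^2$.

It remains to deduce (3) from (1). Call a class of any degree, in any of the algebras $A_I$, \emph{extremal} if it attains the bound for $R$ in Theorem \ref{thm:restriction}. By \eqref{eq:identity}, a class $a\in A^k$ is extremal exactly when $\|\Gamma^\dagger a\|^2=k\|a\|^2$, that is, when $\Gamma\Gamma^\dagger a=ka$. Since $\gamma_j^\dagger={\star}\rho_j{\star}$, the involution $\star$ preserves extremal classes.

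Let $a$ be extremal, and let $b=\Gamma^\dagger a$. By \eqref{eq:swap},
\[
k(d-k)\|b\|^2=\|R\,\Gamma b\|^2\le k\,\|R'b\|^2 .
\]
So every entry $\gamma_j^\dagger a$ of $b$ is extremal in $A_j$. Repeating this $k$ times gives $\|\Gamma_k^\dagger a\|^2=k!\,\|a\|^2$, and hence $\Gamma_k\Gamma_k^\dagger a=k!\,a$. Thus $c:=\Gamma_k^\dagger a/k!$ satisfies $a=\sum_Ic(I)\ell_I$ and attains the upper bound in \eqref{eq:prob}. The same argument for ${\star a}$ gives
\[
\|R_{d-k}\,a\|^2=\|\Gamma_{d-k}^\dagger({\star a})\|^2=(d-k)!\,\|a\|^2,
\]
so the lower bound in \eqref{eq:prob} is attained as well.

It follows that the function $X=c(j_1,\ldots,j_k)$ on $\mathcal B$ is also a function of $j_{k+1},\ldots,j_d$. An exchange fixes one of these two groups of entries, so it preserves $X$. By Lemma \ref{lem:exchange}, the value of $X$ depends only on the type.

Now let $I,I'\in J^k$ have the same type, with $\ell_I$ and $\ell_{I'}$ nonzero. Both extend to elements of $\mathcal B$. By Lemma \ref{lem:exchange}, we can order the added entries so that the two extensions have the same type. Hence $c(I)=c(I')$, and collecting terms in $\sum_Ic(I)\ell_I$ proves (3).
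\end{proof}

\begin{rem}
Let $\ell=\sum_Ft_Fh_F$ be ample with $t_E>0$. Any entry of a tuple in $\DHR_d(M)$ can be replaced by $E$, so there is a single component. The lower bound of Theorem \ref{thm:main} is then strict for every nonzero primitive class of positive degree. By contrast, the decomposition $y=\sum_iy_i$ approached in Theorem \ref{thm:optimal} has $d$ components.
\end{rem}

\subsection{The role of nefness}\label{sub:nef}
One might hope for Theorem \ref{thm:main} with other expansions of $\ell$. The two natural candidates fail for $d=2$ and $k=1$, whatever the constant. The first uses the classical generators, which are effective but need not be nef.

\begin{eg}
Let $M=U_{3,3}$ on $\{0,1,2\}$, and let $\ell=h_E-\varepsilon(x_{01}+x_{02}+x_{12})$ with $0<\varepsilon<1/3$. This class is ample. Since $h_E=\sum_F\frac{|F|}{3}x_F$, it is a positive combination of the $x_F$, in which $x_{01}$ has coefficient $\frac23-\varepsilon$. The class $a=x_{01}-x_{02}$ is primitive, and $-\int_Ma^2=2$. However,
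\[
\Big(\frac23-\varepsilon\Big)\frac{\big(\int_Max_{01}\big)^2}{\int_M\ell x_{01}}=\frac{2/3-\varepsilon}{\varepsilon}
\]
is unbounded as $\varepsilon\to0$.
\end{eg}

The second candidate uses quotients that are not principal truncations.

\begin{eg}
Let $M=U_{3,4}$ on $\{0,1,2,3\}$, and let $M'$ be its quotient of rank $2$ with parallel classes $\{0,1\}$ and $\{2,3\}$. Put $\eta=h_{01}+h_{23}-h_E$. By Theorem \ref{thm:BES}(2), we have $\int_Ma\eta=\int_{M'}a$ for all $a\in A^1(M)$, and
\[
\int_M\eta^2=-1,\qquad\int_M\eta h_{01}=\int_M\eta h_{23}=0 .
\]
The ample class $\ell=h_{01}+h_{23}+\varepsilon\sum_Fh_F$ is the sum of $\eta$ and a positive combination of simplicial generators. Let $a$ be the primitive component of $\eta$. As $\varepsilon\to0$, we have $\int_{M'}\ell\to0$, while $\int_Ma^2\to-1$ and $\int_{M'}a\to-1$. So $(\int_{M'}a)^2/\int_{M'}\ell$ is unbounded, although $-\int_Ma^2$ is bounded.
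\end{eg}

Our method does use that the expansion of $\ell^{d-k}$ comes from an expansion of $\ell$. We do not know whether this is necessary.

\begin{ques}
Suppose that $\ell^{d-k}=\sum_\bF w(\bF)h_\bF$ with all $w(\bF)\ge0$. Does the lower bound of Theorem \ref{thm:main} hold with $w(\bF)$ in place of $t_\bF$?
\end{ques}

For Boolean matroids and $k=1$, a positive answer would include the local logarithmic Brunn--Minkowski inequality for centrally symmetric generalized permutohedra. A proof of the logarithmic Brunn--Minkowski inequality for all symmetric convex bodies appears in the preprint \cite{OAI26}.

\section{Perturbations of the Lefschetz operator}\label{sec:perturb}

Properties (HL) and (HR) are open conditions on the class $\ell^{d-2k}$. Corollary \ref{cor:iterate} yields a neighborhood whose size does not depend on the algebra.

\subsection{A uniform neighborhood}

\begin{thm}\label{thm:perturb}
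Let $A$ be a Lefschetz algebra of dimension $d$, let $\ell=\sum_{j\in J}\ell_j$ be a nef decomposition of an ample class, and let $0\le k\le d/2$. Suppose that
\[
\Omega=\sum_{I\in J^{d-2k}}c(I)\,\ell_I\qquad\text{with}\qquad|c(I)-1|<\binom{d-k}{k}^{-1}\ \text{ for all }I.
\]
Then multiplication by $\Omega$ is an isomorphism $A^k\to A^{d-k}$, and $(-1)^k\int a^2\Omega>0$ for every nonzero $a\in A^k$ with $a\ell\Omega=0$.
\end{thm}

\begin{proof}
Put $m=d-2k$. For $0\le s\le1$, let $\Omega_s=\ell^m+s(\Omega-\ell^m)$, and consider the symmetric form $Q_s(a,b)=\int ab\,\Omega_s$ on $A^k$. We have $Q_s(a,b)=\langle T_sa,b\rangle$, where $T_sa={\star}(\Omega_sa)$. The operator $T_0$ acts on $\ell^{[r]}P^{k-r}$ by the scalar $(-1)^{k-r}(m+r)!/r!$, whose absolute value is at least $m!$.

Multiplication by $\Omega-\ell^m$ on $A^k$ equals $\Gamma_mDR_m$, where $D$ scales the summand $A_I^k$ by $c(I)-1$. Since $k+m=d-k$, Corollary \ref{cor:iterate} gives
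\[
\|T_s-T_0\|\le(d-k)_m\,\max_I|c(I)-1|=m!\binom{d-k}{k}\max_I|c(I)-1|<m! .
\]
Hence $Q_s$ is non-degenerate on every $T_0$-invariant subspace of $A^k$, and its signature on such a subspace does not depend on $s$.

Applied to $A^k$ itself, this proves the first claim. We also apply it to $W=\ell A^{k-1}$. It follows that the signature of $Q_s$ on the $Q_s$-orthogonal complement of $W$ is independent of $s$. By (PD), this complement is $\{a\in A^k\mid a\ell\Omega_s=0\}$. At $s=0$ it is $P^k$, on which $(-1)^kQ_0$ is positive definite. The second claim follows by taking $s=1$.
\end{proof}

\subsection{The case of matroids}
Taking the classes $t_Fh_F$ as the $\ell_j$ gives the following.

\begin{cor}\label{cor:perturb}
Let $\ell=\sum_Ft_Fh_F$ be ample with all $t_F\ge0$, let $0\le k\le d/2$, and let
\[
\Omega=\sum_{\bF\in\DHR_{d-2k}(M)}c(\bF)\,t_\bF h_\bF\qquad\text{with}\qquad |c(\bF)-1|<\binom{d-k}{k}^{-1}\ \text{ for all }\bF.
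\]
Then multiplication by $\Omega$ is an isomorphism $A^k(M)\to A^{d-k}(M)$, and $(-1)^k\int_Ma^2\Omega>0$ for every nonzero $a\in A^k(M)$ with $a\ell\Omega=0$.
\end{cor}

When all $t_F$ are positive, these classes $\Omega$ fill an open subset of $A^{d-2k}(M)$. We end by showing that the radius is optimal in degree one when $d$ is even.

\begin{eg}\label{eg:radius}
Let $d\ge4$ be even, and let $1/(d-1)<\delta<1$. Take $y_i$, $y$, and $\ell=\ell_\varepsilon$ as in \S\ref{sub:constant}, and choose signs $s_1,\ldots,s_d\in\{\pm1\}$ with sum zero. Set $c(\bF)=1+\delta s_is_j$ if $\bF$ lists the flats of the classes $y_r$ with $r\notin\{i,j\}$, and set $c(\bF)=1$ otherwise.

As $\varepsilon\to0$, the number $\int_My_iy_j\Omega/(d-2)!$ tends to $1+\delta s_is_j$ for $i\ne j$, and it is zero for $i=j$. For the limiting form, the classes $y$ and $\sum_is_iy_i$ are orthogonal, and their squares are
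\[
d(d-1)-\delta d>0\qquad\text{and}\qquad\delta d(d-1)-d>0 .
\]
So for small $\varepsilon$, the form $\int_Ma^2\Omega$ is positive definite on a plane in $A^1(M)$. It therefore cannot be negative definite on $\{a\mid a\ell\Omega=0\}$, which has codimension at most one.
\end{eg}

We do not know the optimal radius for $2\le k<d/2$.

\end{document}
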